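\documentclass[12pt, oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[scale=0.8]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
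\newcommand{\join}{\circledast^{\delta}}

\title{Finite quantum groups and the Borsuk--Ulam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite quantum group. It is shown that $H$ acts freely on a contractible unital C*-algebra if and only if the counit is the only character of $H$. Hence the type~1 noncommutative Borsuk--Ulam conjecture of Baum, D\k{a}browski, and Hajac holds for $H$ exactly when $H$ has a nontrivial character. In particular, it fails for the dual of every nontrivial finite perfect group.

The contractible algebra consists of equicontinuous families of matrix functions on cubes. Freeness is obtained from Gaussian matrices, by estimates which do not depend on the dimension of the cube.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Borsuk--Ulam theorem says that a sphere with the antipodal action receives no equivariant map from its join with $\Z/2\Z$. For a coaction $\delta:A\to A\otimes H$ of a compact quantum group $(H,\Delta)$ on a unital C*-algebra, the join is
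\[
 A\join H=\{f\in C([0,1],A\otimes H): f(0)\in\C\otimes H,\ f(1)\in\delta(A)\},
\]
with the coaction $\id\otimes\Delta$. The type~1 conjecture of Baum, D\k{a}browski, and Hajac (\cite[Conjecture 2.3]{BDH}) asserts that if $H$ is nontrivial and $\delta$ is free, then there is no equivariant unital $*$-homomorphism $A\to A\join H$.

Passer proved the conjecture for finite cyclic groups (\cite{Passer}). D\k{a}browski, Hajac, and Neshveyev deduced it for every $H$ with a nontrivial character of finite order, and they also proved it for finite quantum groups in the case $A=H$ (\cite[Section 2]{DHN}). Gardella, Hajac, Tobolski, and Wu treated actions whose restriction to a nontrivial classical subgroup has finite local-triviality dimension (\cite{GHTW}). In the other direction, the recent preprint of Chirvasitu and A.~D\k{a}browski \cite{CD} disproves the conjecture for torsion-free profinite abelian groups. Those groups are infinite, and no finite group can give a counterexample.

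Finite \emph{quantum} groups without a nontrivial character are covered by none of these results. The basic examples are the group algebras of finite perfect groups, which were singled out by Chirvasitu and Passer in \cite{CP}. We settle this remaining case. Call a unital C*-algebra $A$ \emph{contractible} if there are a character $\chi$ and a point-norm continuous path of unital $*$-homomorphisms $h_s:A\to A$, $s\in[0,1]$, with $h_0=\chi(\cdot)1$ and $h_1=\id$.

\begin{theorem}[Free actions on contractible algebras]\label{thm:main}
Let $H$ be a finite quantum group whose only character is the counit. Then there is a contractible, separable, residually finite-dimensional, unital C*-algebra $A$ with a free coaction $\delta$ of $H$. There is an equivariant unital $*$-homomorphism
\[
 A\longrightarrow A\join H.
\]
\end{theorem}

\begin{theorem}[The conjecture for finite quantum groups]\label{thm:classification}
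For a nontrivial finite quantum group $H$, the following statements are equivalent:
\begin{enumerate}
\item $H$ has a character other than the counit;
\item the type~1 conjecture holds for every free coaction of $H$ on a unital C*-algebra;
\item no contractible unital C*-algebra has a free coaction of $H$.
\end{enumerate}
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are contained in \cite{DHN}. Our contribution is $(3)\Rightarrow(1)$.

The closest earlier result is in \cite[Section 3]{CP}. For a finite perfect group $\Gamma$ and $H=C^*(\Gamma)$, Chirvasitu and Passer found unitaries in every spectral subspace of every iterated join of $H$. Thus the full C*-algebra of a free group maps equivariantly to each iterated join, and the usual index arguments cannot prove the conjecture for $H$. Their maps are constructed separately for each number of factors. A counterexample needs maps which are compatible with each other and equicontinuous as the number of factors grows. This uniformity is the main point of our proof.

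A coaction of $C^*(\Gamma)$, for $\Gamma$ finite, is a grading $A=\bigoplus_{g\in\Gamma}A_g$. It is free exactly when the grading is saturated, that is, when $A_gA_g^*$ spans $A_e$ for every $g$. So the theorems characterize perfect groups.

\begin{corollary}\label{cor:perfect}
A finite group $\Gamma$ is perfect if and only if some contractible unital C*-algebra has a saturated $\Gamma$-grading. In particular, the type~1 conjecture fails for the $60$-dimensional quantum group $C^*(A_5)$.
\end{corollary}

\begin{corollary}\label{cor:limits}
Let $H$ be a compact quantum group which is the closure of an increasing union of finite-dimensional Hopf $*$-subalgebras, none of which has a nontrivial character. Then $H$ acts freely on a contractible unital C*-algebra. This applies to the dual of the group of finitely supported even permutations of $\mathbb N$.
\end{corollary}

\begin{remark}[Ingredients]
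The algebra of Section~\ref{sec:algebra} is a C*-algebraic form of the infinite join, written in the cubical coordinates of Boardman and Vogt \cite{BV}; finite joins are described in a similar way in \cite[Section 3]{CP}. The function $\Phi_\alpha$ of Section~\ref{sec:gaussian} is the barrier of Batson, Spielman, and Srivastava \cite{BSS}, in the form of the soft spectral edge of Srivastava and Vershynin \cite{SV}. The inequality we use for it is a Gaussian analogue of the bound for finite free convolutions in \cite{MSS}. We prove it directly.
\end{remark}

Section~\ref{sec:conventions} fixes the conventions and gives a criterion for freeness. In Section~\ref{sec:algebra}, a contractible algebra with a coaction is attached to every finite quantum group. Sections~\ref{sec:gaussian}--\ref{sec:choice} construct a matrix over this algebra which satisfies the criterion when there is no nontrivial character. The theorems are deduced in Section~\ref{sec:consequences}.

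\section{Conventions on coactions and freeness}\label{sec:conventions}

All tensor products are minimal. A finite quantum group is a finite-dimensional C*-algebra $H$ with a unital $*$-homomorphism $\Delta:H\to H\otimes H$ which makes it a Hopf $*$-algebra. Its counit $\eps$ is a character; the other characters are called nontrivial. By the Peter--Weyl theorem (\cite{Wor}), we may fix an integer $d$ and a unitary $u=(u_{ij})\in M_d\otimes H$ whose entries span $H$ and satisfy
\begin{equation}\label{eq:corep}
 \Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj},\qquad (\id\otimes\eps)(u)=1.
\end{equation}

A coaction on a unital C*-algebra $A$ is an injective unital $*$-homomorphism $\delta:A\to A\otimes H$ such that $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and $\delta(A)(1\otimes H)$ has dense span. For a finite quantum group, injectivity and density follow from coassociativity together with $(\id\otimes\eps)\delta=\id$. Indeed, in Sweedler's notation and with $S$ the antipode, $a\otimes1=\delta(a_{(0)})(1\otimes S(a_{(1)}))$. The coaction is \emph{free} if $(A\otimes1)\delta(A)$ has dense span in $A\otimes H$.

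\begin{lemma}[A criterion for freeness]\label{lem:criterion}
Suppose that $X\in M_{m,d}(A)$ satisfies
\begin{equation}\label{eq:covariance}
 \delta(X_{aj})=\sum_lX_{al}\otimes u_{lj}\qquad(1\leq a\leq m,\ 1\leq j\leq d),
\end{equation}
and that $X^*X$ is invertible. Then $\delta$ is free.
\end{lemma}
\begin{proof}
Put $B=(X^*X)^{-1}X^*$. Since $BX=1$,
\[
 \sum_a(B_{ia}\otimes1)\delta(X_{aj})=1\otimes u_{ij}.
\]
The span of $(A\otimes1)\delta(A)$ is a left $A$-module, and it contains $1\otimes H$.
\end{proof}

The next observation is taken from \cite[Section 2.1]{DHN}.

\begin{lemma}[From a contraction to the join]\label{lem:join}
If $A$ is contractible and $\delta$ is a coaction on $A$, then there is an equivariant unital $*$-homomorphism $\gamma:A\to A\join H$.
\end{lemma}
\begin{proof}
Put $\gamma(a)(s)=(h_s\otimes\id)\delta(a)$. This is continuous in $s$, lies in $\C\otimes H$ at $s=0$, and equals $\delta(a)$ at $s=1$. Coassociativity gives $(\id\otimes\Delta)\gamma=(\gamma\otimes\id)\delta$.
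\end{proof}

On a tensor power of $H$, we write $\Delta_i$ and $\eps_i$ for the coproduct and counit applied to the $i$th copy of $H$. A matrix factor, when present, is kept in front and is not counted. The unitary $u$ placed in the matrix factor and the $i$th copy of $H$ is denoted by $u_{[i]}$. Thus $\Delta_i(u_{[i]})=u_{[i]}u_{[i+1]}$ and $\eps_i(u_{[i]})=1$. For a tuple $t$, we write $t^{(i)}$ for the tuple with its $i$th coordinate omitted.

\section{A contractible algebra of cubical functions}\label{sec:algebra}

In this section $H$ is an arbitrary finite quantum group.

\begin{definition}[The cubical algebra]\label{def:algebra}
Consider uniformly bounded sequences $f=(f_k)_{k\geq0}$ of continuous functions $f_k:[0,1]^k\to H^{\otimes(k+1)}$. For $\eta>0$, let $\omega_f(\eta)$ be the supremum of $\|f_k(t)-f_k(t')\|$ over all $k$ and all $t,t'$ which differ in only one coordinate, and there by at most $\eta$. Let $\cA(H)$ be the set of those $f$ which satisfy, for $1\leq i\leq k$,
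\begin{align}
 f_k(t)&=1^{\otimes i}\otimes f_{k-i}(t_{i+1},\ldots,t_k)&&\text{if }t_i=0,\label{eq:face0}\\
 f_k(t)&=\Delta_i\bigl(f_{k-1}(t^{(i)})\bigr)&&\text{if }t_i=1,\label{eq:face1}
\end{align}
and for which
\begin{equation}\label{eq:equicontinuity}
 \lim_{\eta\to0}\omega_f(\eta)=0.
\end{equation}
\end{definition}

The coordinate $t_i$ should be pictured between the $i$th and $(i+1)$st copies of $H$. We have $\omega_{fg}\leq\|f\|\omega_g+\|g\|\omega_f$ and $|\omega_f-\omega_g|\leq2\|f-g\|$. Therefore $\cA(H)$ is a unital C*-algebra under the pointwise operations and the supremum norm. Evaluation at points shows that it is residually finite-dimensional.

\begin{proposition}[The coaction and the contraction]\label{prop:algebra}
The formulas
\[
 (\delta f)_k(t)=\Delta_{k+1}\bigl(f_k(t)\bigr),\qquad
 (h_sf)_k(t)=\eps_{k+2}\bigl(f_{k+1}(t,s)\bigr)
\]
define a coaction of $H$ on $\cA(H)$ and a contraction of $\cA(H)$ to the character $\chi(f)=\eps(f_0)$.
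\end{proposition}
\begin{proof}
Let $\varphi$ be a linear functional on $H$, and apply it to the last copy of $H$ in $\delta f$. The resulting sequence is bounded and satisfies \eqref{eq:equicontinuity}, because $(\id\otimes\varphi)\Delta$ is completely bounded. It plainly satisfies \eqref{eq:face0}, and \eqref{eq:face1} for $i<k$. For $i=k$, Equation~\eqref{eq:face1} follows from coassociativity. Since $H$ is finite dimensional, $\delta f\in\cA(H)\otimes H$. The map $\delta$ is a coassociative unital $*$-homomorphism with $(\id\otimes\eps)\delta=\id$, so it is a coaction.

The relations \eqref{eq:face0} and \eqref{eq:face1} for $(h_sf)_k$ are obtained by applying the counit to the last copy of $H$ in the relations for $f_{k+1}$ with $i\leq k$. Also $\omega_{h_sf}\leq\omega_f$. Thus $h_s$ is a unital endomorphism of $\cA(H)$. The two relations with $i=k+1$ give $h_0f=\eps(f_0)1$ and $h_1f=f$. Finally,
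\[
 \|h_sf-h_{s'}f\|\leq\omega_f(|s-s'|),
\]
so the path is point-norm continuous.
\end{proof}

It remains to find a matrix $X$ over $\cA(H)$ as in Lemma~\ref{lem:criterion}. On a $k$-dimensional cube it will be a sum of up to $k+1$ Gaussian matrices of different sizes, with total variance about one. The triangle inequality would lose a factor of order $\sqrt k$. The next section supplies a substitute for the norm whose growth is proportional to the variance.

\section{The soft spectral edge under Gaussian perturbations}\label{sec:gaussian}

Write $\Tr$ for the trace on $M_n$, $\tr=\Tr/n$, and $\|B\|_2=\Tr(B^*B)^{1/2}$. For a Hermitian $Q\in M_n$, the function $\lambda\mapsto\tr(\lambda-Q)^{-1}$ decreases strictly from $\infty$ to $0$ on $(\lambda_{\max}(Q),\infty)$. For $\alpha>0$, define $\Phi_\alpha(Q)$ by
\[
 \Phi_\alpha(Q)>\lambda_{\max}(Q),\qquad \tr\bigl(\Phi_\alpha(Q)-Q\bigr)^{-1}=\alpha.
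\]
This function is invariant under unitary conjugation, and $\Phi_\alpha(0)=1/\alpha$.

Let $W$ be the centered Gaussian Hermitian matrix with $\EE\,\Tr(BW)^2=\|B\|_2^2/n$ for all Hermitian $B$. For Hermitian $B,B'$ it satisfies
\begin{equation}\label{eq:gue}
 \EE\,WBW=\tr(B)1,\qquad \EE\,\tr(BW)\tr(B'W)=n^{-2}\tr(BB').
\end{equation}

\begin{lemma}[Properties of the soft edge]\label{lem:edge}
Let $\alpha>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Q\leq Q'+c1$ with $c$ real, then $\Phi_\alpha(Q)\leq\Phi_\alpha(Q')+c$. In particular, $\Phi_\alpha$ is $1$-Lipschitz for the operator norm.
\item $\Phi_\alpha(Q_1\oplus\cdots\oplus Q_p)\leq\max_j\Phi_\alpha(Q_j)$.
\item $\Phi_\alpha$ is convex, and $\EE\,\Phi_\alpha(Q+\theta W)\leq\Phi_\alpha(Q)+\alpha\theta^2$ for $\theta\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the monotonicity of the ordered eigenvalues. For (b), put $\lambda=\max_j\Phi_\alpha(Q_j)$. The normalized trace of the resolvent of the direct sum at $\lambda$ is a convex combination of numbers which are at most $\alpha$.

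For (c), note that $\Phi_\alpha$ is smooth by the implicit function theorem. Put $R=(\Phi_\alpha(Q)-Q)^{-1}$ and $m_j=\tr R^j$, so that $m_1=\alpha$. Differentiating the defining equation twice in a Hermitian direction $B$ gives
\[
 \beta:=D\Phi_\alpha(Q)[B]=\frac{\tr(R^2B)}{m_2},\qquad
 D^2\Phi_\alpha(Q)[B,B]=\frac{2\tr\bigl(R(B-\beta)R(B-\beta)R\bigr)}{m_2}.
\]
The second derivative is nonnegative because $R$ is positive. This proves convexity. It is also at most $8n\alpha\|B\|^2$, since $\|R\|\leq n\alpha$ and $|\beta|\leq\|B\|$.

Take $B=W$. The trace in the second derivative is
\[
 \tr(R^2WRW)-2\beta\tr(R^3W)+\beta^2m_3.
\]
By \eqref{eq:gue}, its expectation is
\[
 m_1m_2-\frac{2m_5}{n^2m_2}+\frac{m_3m_4}{n^2m_2^2}.
\]
The ratios $m_{j+1}/m_j$ are nondecreasing by the Cauchy--Schwarz inequality, so $m_3m_4\leq m_2m_5$. Hence
\[
 \EE\,D^2\Phi_\alpha(Q)[W,W]\leq2\alpha\qquad\text{for every }Q.
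\]
Let $W'$ be an independent copy of $W$. The first two derivatives of $\Phi_\alpha$ are bounded, so Gaussian integration by parts gives, for $v>0$,
\[
 \frac{d}{dv}\,\EE\,\Phi_\alpha(Q+\sqrt v\,W)
 =\frac12\,\EE\,D^2\Phi_\alpha(Q+\sqrt v\,W)[W',W']\leq\alpha.
\]
Integrate over $0<v\leq\theta^2$.
\end{proof}

A \emph{standard Gaussian column} is a random matrix $G\in M_{Nn,n}$ whose entries have independent centered Gaussian real and imaginary parts, each of variance $1/(2Nn)$. Thus $\EE\,G^*G=1$.

\begin{lemma}[Cross terms]\label{lem:cross}
Let $G$ be a standard Gaussian column. Fix a Hermitian $Q\in M_n$, a matrix $y\in M_{Nn,n}$ with $\|y\|\leq2$, and numbers $0<v\leq1$ and $\alpha,\eta>0$. Then
\[
 \Phi_\alpha\bigl(Q+\sqrt v\,(y^*G+G^*y)\bigr)\leq\Phi_\alpha(Q)+\frac{8\alpha v}N+\eta,
\]
except with probability at most $\exp(-Nn\eta^2/16)$.
\end{lemma}
\begin{proof}
Put $T=\sqrt v\,(y^*G+G^*y)$ and $\theta^2=8v/N$. For Hermitian $B$ we have $\Tr(BT)=2\sqrt v\,\operatorname{Re}\Tr((yB)^*G)$, and therefore
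\[
 \EE\,\Tr(BT)^2=\frac{2v\|yB\|_2^2}{Nn}\leq\frac{\theta^2\|B\|_2^2}{n}.
\]
So the covariance of $T$ is dominated by that of $\theta W$. It follows that $\theta W$ has the law of $T+T'$, with $T'$ centered Gaussian and independent of $T$. Jensen's inequality and Lemma~\ref{lem:edge}(c) give
\[
 \EE\,\Phi_\alpha(Q+T)\leq\EE\,\Phi_\alpha(Q+\theta W)\leq\Phi_\alpha(Q)+\alpha\theta^2.
\]
By the same covariance bound and Lemma~\ref{lem:edge}(a), $\Phi_\alpha(Q+T)$ is a $\theta/\sqrt n$-Lipschitz function of a standard real Gaussian vector. An $L$-Lipschitz function of such a vector exceeds its mean by more than $\eta$ with probability at most $\exp(-\eta^2/(2L^2))$ (\cite[Theorem 5.6]{BLM}). Here this is at most $\exp(-Nn\eta^2/16)$.
\end{proof}

\begin{lemma}[Almost isometries]\label{lem:isometry}
If $G$ is a standard Gaussian column and $N\geq2^{14}$, then $\|G^*G-1\|\leq1/8$, except with probability at most $\exp(-Nn/2^{11})$.
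\end{lemma}
\begin{proof}
This is the usual net argument. For a unit vector $\xi$, the number $\|G\xi\|^2$ is the average of $Nn$ independent exponential variables of mean one. By Chernoff's bound, it differs from $1$ by more than $1/16$ with probability at most $2\exp(-Nn/2^{10})$. The unit sphere of $\C^n$ has a $1/4$-net with at most $81^n$ points. The norm of a Hermitian matrix is at most twice the maximum modulus of its quadratic form on this net. Finally, $2\cdot81^n\leq\exp(Nn/2^{11})$.
\end{proof}

\section{Cut patterns and their integrals}\label{sec:patterns}

We now describe a supply of matrix functions which automatically satisfy the face relations. Fix an integer $N\geq1$, to be specified in Section~\ref{sec:choice}, and put $E=M_{Nd,d}$.

\subsection{Patterns}

A \emph{pattern} is a tuple $\sigma\in\{0,\half,1\}^k$, $k\geq0$. Let $c_0$ be the largest index at which $\sigma$ equals $0$, with $c_0=0$ if there is none. Let $c_1<\cdots<c_m$ be the indices greater than $c_0$ at which $\sigma$ equals $\half$. They divide $\{1,\ldots,k\}$ into an initial segment $(0,c_0]$, blocks $(c_{j-1},c_j]$ for $1\leq j\leq m$, and a tail $(c_m,k]$. The initial segment and the tail may be empty.

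Write $\Delta^{(p)}:H\to H^{\otimes p}$ for the iterated coproduct, with $\Delta^{(1)}=\id$. Define a unital $*$-homomorphism $\iota_\sigma:H^{\otimes m}\to H^{\otimes k}$ by
\[
 \iota_\sigma(x_1\otimes\cdots\otimes x_m)
 =1^{\otimes c_0}\otimes\Delta^{(c_1-c_0)}(x_1)\otimes\cdots\otimes
 \Delta^{(c_m-c_{m-1})}(x_m)\otimes1^{\otimes(k-c_m)}.
\]
For a sequence $Z=(Z_m)_{m\geq0}$ with $Z_m\in E\otimes H^{\otimes m}$, put
\[
 Z[\sigma]=(\id\otimes\iota_\sigma)(Z_m)\,u_{[c_m+1]}\cdots u_{[k]}\in E\otimes H^{\otimes k}.
\]
Then $\|Z[\sigma]\|\leq\|Z_m\|$. Call $Z$ \emph{normalized} if $\eps_i(Z_m)=Z_{m-1}$ for $1\leq i\leq m$.

\begin{lemma}[Faces and counits]\label{lem:patterns}
Let $\sigma$ be a pattern of length $k$, and let $1\leq i\leq k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma_i=0$, then $Z[\sigma]=1^{\otimes i}\otimes Z[\sigma_{i+1},\ldots,\sigma_k]$.
\item If $\sigma_i=1$ and $i<k$, then $Z[\sigma]=\Delta_i(Z[\sigma^{(i)}])$.
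\item If $\sigma_k=1$, then $Z[\sigma]=(Z[\sigma^{(k)}]\otimes1)u_{[k]}$.
\item If $Z$ is normalized, then $\eps_1(Z[\sigma])=Z[\sigma^{(1)}]$, and for $i\geq2$,
\[
 \eps_i(Z[\sigma])=Z[\sigma_1,\ldots,\sigma_{i-2},\min\{\sigma_{i-1},\sigma_i\},\sigma_{i+1},\ldots,\sigma_k].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the first $i$ positions belong to the initial segment. In (c), the last position belongs to the tail. In (b), the positions $i$ and $i+1$ both lie in the initial segment, in one block, or in the tail. The identity then follows from $\Delta(1)=1\otimes1$, from coassociativity, or from \eqref{eq:corep}, respectively.

For (d), applying $\eps_i$ deletes the position $i$ from the part which contains it. This uses $\eps(1)=1$ in the initial segment, the counit identity in a block with at least two elements, and \eqref{eq:corep} in the tail. If $\{i\}$ is itself a block, that block is deleted because $Z$ is normalized. For $i=1$, the resulting division is that of $\sigma^{(1)}$. For $i\geq2$, the two gaps marked by $\sigma_{i-1}$ and $\sigma_i$ become one gap. If $c_0>i$, its mark is irrelevant. If $c_0\in\{i-1,i\}$, it ends the initial segment, and the minimum of the two marks is $0$. If $c_0<i-1$, it ends a block exactly when one of the two marks is $\half$. In each case the division is that of the stated pattern.
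\end{proof}

\subsection{Integration over a threshold}

For $s\in[0,1)$ and $\tau\in[0,1]$, put
\[
 \sigma(s,\tau)=\begin{cases}
 0,&s<1-2\tau,\\
 1,&s<2\tau-1,\\
 \half,&s\geq|2\tau-1|.
 \end{cases}
\]
For $t\in[0,1]^k$, let $\sigma(s,t)$ be the pattern $(\sigma(s,t_i))_{i=1}^k$. We have $\sigma(s,0)=0$ and $\sigma(s,1)=1$. The function $\sigma(s,\cdot)$ is nondecreasing, so it commutes with minima. Moreover,
\begin{equation}\label{eq:disagreement}
 \{s:\sigma(s,\tau)\neq\sigma(s,\tau')\}\ \text{is an interval of length at most }2|\tau-\tau'|.
\end{equation}
Here and below, an interval means a possibly empty set $[a,b)\subset[0,1)$.

Suppose that $Z(s)$ is a normalized sequence for each $s$, and that each $Z_m(s)$ is a step function of $s$. For an interval $J$, consider
\begin{equation}\label{eq:integral}
 Y_k(t;J)=\int_JZ(s)[\sigma(s,t)]\,ds\qquad(t\in[0,1]^k).
\end{equation}
By \eqref{eq:disagreement}, this is continuous in $t$. Integrating Lemma~\ref{lem:patterns} shows that all four of its identities hold for $Y_k(t;J)$, with $t$ in place of $\sigma$.

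\subsection{Matrices indexed by reduced words}

Choose one irreducible representation $\pi:H\to B(K_\pi)$ from each equivalence class. The counit acts on $K_\eps=\C$. A \emph{word} is a tuple $w=(\pi_1,\ldots,\pi_k)$ of these representations, of length $|w|=k\geq0$. Put
\[
 K_w=\C^d\otimes K_{\pi_1}\otimes\cdots\otimes K_{\pi_k},\qquad
 \pi_w=\id\otimes\pi_1\otimes\cdots\otimes\pi_k.
\]
The maps $\pi_w$ identify $E\otimes H^{\otimes k}$ isometrically with the direct sum of the spaces $B(K_w,\C^N\otimes K_w)$, $|w|=k$. A word is \emph{reduced} if none of its letters is $\eps$. Deleting all letters $\eps$ from $w$ gives a reduced word $\bar w$, and $K_{\bar w}=K_w$.

Put $M_r=100(r+1)^2$. Suppose that for each reduced word $w$, of length $r$, we are given operators
\[
 G_{w,l}:K_w\longrightarrow\C^N\otimes K_w,\qquad1\leq l\leq M_r.
\]
Define a step function by
\[
 g_w(s)=\sqrt{M_r}\,G_{w,l}\qquad\text{for }s\in[(l-1)/M_r,\,l/M_r).
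\]
For an integer $\rho\geq0$, define $Z^\rho(s)$ by
\[
 \pi_w\bigl(Z^\rho_{|w|}(s)\bigr)=\begin{cases}
 g_{\bar w}(s),&|\bar w|\geq\rho,\\
 0,&|\bar w|<\rho.
 \end{cases}
\]
This sequence is normalized, since its value at $w$ depends only on $\bar w$. Let $Y_k^\rho(t;J)$ be the corresponding integral \eqref{eq:integral}, and put
\[
 y_w^\rho(t;J)=\pi_w\bigl(Y^\rho_{|w|}(t;J)\bigr).
\]
The matrix $X$ will be made from $Y^0$. The truncations $Y^\rho$ serve to prove equicontinuity.

\begin{lemma}[Separating the last Gaussian term]\label{lem:peeling}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each word $w$ and each $t$ there is $\bar t$ such that $y_w^\rho(t;J)=y_{\bar w}^\rho(\bar t;J)$ for all $\rho$ and $J$. This operator is zero if $\rho>|\bar w|$.
\item Let $w$ be reduced, of length $r\geq\rho$. Put $c=\max_i|2t_i-1|$, with $c=0$ if $r=0$, and put $J'=J\cap[0,c)$ and $I=J\setminus J'$. Then
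\[
 y_w^\rho(t;J)=y'+\int_Ig_w(s)\,ds,\qquad y'=y_w^\rho(t;J').
\]
The operator $y'$ depends only on the matrices attached to reduced words of length less than $r$. If $J'$ is nonempty, then $y'^*y'$ is unitarily equivalent to a direct sum of operators
\[
 y_{w'}^\rho(t';J')^*\,y_{w'}^\rho(t';J'),\qquad|w'|<r.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply the integrated form of Lemma~\ref{lem:patterns}(d) once for each letter $\eps$. The integral $Y_r^\rho$ involves only the $Z_m^\rho$ with $m\leq r$, and these vanish if $\rho>r$.

For (b), if $s\geq c$, then every entry of $\sigma(s,t)$ is $\half$, and the integrand at $w$ is $g_w(s)$. If $s<c$, the pattern has fewer than $r$ blocks, so the integrand involves only shorter reduced words. Suppose that $J'$ is nonempty, so that $c>0$. Choose $i$ with $|2t_i-1|=c$. Moving $t_i$ to the nearer endpoint of $[0,1]$ does not change $\sigma(s,t)$ for $s\in J'$. We may therefore apply one of (a)--(c) of Lemma~\ref{lem:patterns}. In case (a), $y'$ is an amplification of an operator for a shorter word. In case (c), it is such an amplification multiplied on the right by a unitary. In case (b), decompose $(\pi_i\otimes\pi_{i+1})\Delta$ into irreducible representations.
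\end{proof}

\section{Uniform estimates for all words}\label{sec:choice}

Assume from now on that the counit is the only character of $H$. Every letter of a reduced word then has dimension at least two, and so
\begin{equation}\label{eq:growth}
 \dim K_w\geq2^{|w|}\qquad(w\text{ reduced}).
\end{equation}
Put
\[
 \eta_r=\frac1{16(r+1)^2},\qquad\text{so that}\quad\sum_{r\geq0}\eta_r<\frac18.
\]
An empty sum is zero.

\begin{proposition}[Choice of the matrices]\label{prop:choice}
There is an absolute constant $N$ for which the operators $G_{w,l}$ can be chosen with $\|G_{w,l}\|\leq2$ and with the following property. Let $w$ be any word, let $r=|\bar w|$, let $t\in[0,1]^{|w|}$, and let $J$ be an interval. Write $y^\rho=y_w^\rho(t;J)$. Then, for all integers $\rho\geq0$ and $8\leq\alpha\leq8+\rho$,
\begin{align}
 \Phi_\alpha\bigl((y^\rho)^*y^\rho\bigr)&\leq\frac1\alpha+\frac\alpha4|J|+\sum_{j=\rho}^r\eta_j,\label{eq:upper}\\
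 \Phi_8\bigl(-(y^0)^*y^0\bigr)&\leq\frac18-\frac34|J|+\sum_{j=0}^r\eta_j.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
We take $N\geq2^{14}$ and impose one more lower bound on $N$ below. We argue by induction on $r\geq0$. Suppose that the operators have been chosen for all reduced words of length less than $r$, and that the estimates hold whenever $|\bar w|<r$. By Lemma~\ref{lem:peeling}(a), it suffices to consider reduced words $w$ of length $r$, and $\rho\leq r$. By Lemma~\ref{lem:peeling}(b), the operators $y_w^\rho$ involve no other reduced word of length $r$, so these words can be treated separately.

Fix such a word $w$ and put $n=\dim K_w$. Let $G_{w,1},\ldots,G_{w,M_r}$ be independent standard Gaussian columns. We show that they have the required properties with positive probability.

\paragraph{One value of the parameters.}
Fix $t$, $J$, $\rho$, and $\alpha$, and use the notation of Lemma~\ref{lem:peeling}(b). The operator $y'$ is not random. The induction hypothesis and Lemma~\ref{lem:edge}(b) give
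\begin{align}
 \Phi_\alpha(y'^*y')&\leq\frac1\alpha+\frac\alpha4|J'|+\sum_{j=\rho}^{r-1}\eta_j,\label{eq:old-upper}\\
 \Phi_8(-y'^*y')&\leq\frac18-\frac34|J'|+\sum_{j=0}^{r-1}\eta_j\qquad(\text{if }\rho=0).\label{eq:old-lower}
\end{align}
These also hold when $J'$ is empty, since then $y'=0$; this covers $r=0$. Taking $\alpha=8$ in \eqref{eq:old-upper} shows that $\|y'\|\leq2$.

Let $b_l\in[0,1]$ be the fraction of $[(l-1)/M_r,l/M_r)$ covered by $I$. At most two of these fractions are different from $0$ and $1$. Hence $v=M_r^{-1}\sum_lb_l^2$ satisfies
\begin{equation}\label{eq:variance}
 |I|-\frac2{M_r}\leq v\leq|I|.
\end{equation}
If $I$ is empty, \eqref{eq:old-upper} and \eqref{eq:old-lower} already give what is needed. Otherwise
\[
 \int_Ig_w(s)\,ds=M_r^{-1/2}\sum_lb_lG_{w,l}=\sqrt v\,G,
\]
where $G$ is a standard Gaussian column, and
\[
 (y^\rho)^*y^\rho=y'^*y'+\sqrt v\,(y'^*G+G^*y')+vG^*G.
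\]

Suppose that $G$ satisfies the conclusion of Lemma~\ref{lem:isometry}, and that of Lemma~\ref{lem:cross} with $Q=y'^*y'$, $y=y'$, and $\eta=\eta_r/4$. Then
\[
 \Phi_\alpha\bigl((y^\rho)^*y^\rho\bigr)
 \leq\Phi_\alpha(y'^*y')+\Bigl(\frac98+\frac{8\alpha}N\Bigr)v+\frac{\eta_r}4
 \leq\Phi_\alpha(y'^*y')+\frac\alpha4|I|+\frac{\eta_r}4,
\]
because $\alpha\geq8$ and $N\geq2^{14}$. When $\rho=0$, suppose also that the conclusion of Lemma~\ref{lem:cross} holds with $\alpha=8$, $Q=-y'^*y'$, $y=-y'$, and $\eta=\eta_r/4$. Then
\begin{align*}
 \Phi_8\bigl(-(y^0)^*y^0\bigr)
 &\leq\Phi_8(-y'^*y')-\Bigl(\frac78-\frac{64}N\Bigr)v+\frac{\eta_r}4\\
 &\leq\Phi_8(-y'^*y')-\frac34|I|+\frac{\eta_r}2.
\end{align*}
The last step uses \eqref{eq:variance} and $3/(2M_r)\leq\eta_r/4$. Since $|J|=|J'|+|I|$, we obtain \eqref{eq:upper} and \eqref{eq:lower} for these parameters, with the last summand $\eta_r$ replaced by $\eta_r/2$.

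\paragraph{A finite grid.}
Put $L=2^{14}(r+1)^4$. Impose the conditions just used for every $\rho\leq r$, every integer $8\leq\alpha\leq8+\rho$, and every $(t,J)$ such that the coordinates of $t$ and the endpoints of $J$ are multiples of $1/L$. Impose also the conclusion of Lemma~\ref{lem:isometry} on each $G_{w,l}$, which gives $\|G_{w,l}\|\leq2$. The number of conditions is at most
\[
 (L+1)^{r+2}\bigl((r+1)^2+2\bigr)+M_r\leq\exp\bigl(C(r+1)^2\bigr),
\]
with $C$ an absolute constant. By Lemmas~\ref{lem:cross} and~\ref{lem:isometry} and by \eqref{eq:growth}, each one fails with probability at most
\[
 \exp\Bigl(-\frac{Nn}{2^{16}(r+1)^4}\Bigr)\leq\exp\Bigl(-\frac{N2^r}{2^{16}(r+1)^4}\Bigr).
\]
We require
\begin{equation}\label{eq:N}
 N>2^{16}C\,\sup_{r\geq0}\frac{(r+1)^6}{2^r}.
\end{equation}
This bound is finite and depends on neither $w$ nor $H$. With it, all the conditions hold simultaneously with positive probability. Fix operators $G_{w,l}$ for which they hold. At each grid point we then have $\|y^\rho\|\leq2$, by \eqref{eq:upper} with $\alpha=8$.

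\paragraph{Arbitrary parameters.}
Given $(t,J)$, round the coordinates and endpoints down to the grid, obtaining $(\tilde t,\tilde J)$. Put $y=y_w^\rho(t;J)$ and $\tilde y=y_w^\rho(\tilde t;\tilde J)$. The integrands defining these operators have norm at most $2\sqrt{M_r}=20(r+1)$. By \eqref{eq:disagreement}, they agree outside a set of measure at most $2r/L$. The symmetric difference of $J$ and $\tilde J$ has measure at most $2/L$. Thus
\[
 \|y-\tilde y\|\leq\frac{(80r+40)(r+1)}L\leq\frac{80(r+1)^2}L=\frac5{64}\eta_r.
\]
Since $\|\tilde y\|\leq2$, it follows that $\|y^*y-\tilde y^*\tilde y\|\leq\frac{25}{64}\eta_r$. The lengths of $J$ and $\tilde J$ differ by at most $1/L$. So the right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} change by at most $(8+r)/(4L)\leq\eta_r/64$. By Lemma~\ref{lem:edge}(a), the total loss is less than $\eta_r/2$, which is the amount held in reserve on the grid. This completes the induction.
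\end{proof}

\begin{corollary}[Estimates independent of the cube]\label{cor:uniform}
For this choice, put $Y_k(t)=Y_k^0(t;[0,1))$. Then
\[
 \|Y_k(t)\|\leq2,\qquad Y_k(t)^*Y_k(t)\geq\half\qquad(k\geq0,\ t\in[0,1]^k).
\]
Moreover, for every $\zeta>0$ there is $\eta>0$ such that $\|Y_k(t)-Y_k(t')\|\leq\zeta$ for all $k$ and all $t,t'$ which differ in only one coordinate, and there by at most $\eta$.
\end{corollary}
\begin{proof}
Norms and positivity can be checked after applying the maps $\pi_w$, and $\Phi_\alpha$ dominates the largest eigenvalue. So the first bound follows from \eqref{eq:upper} with $\rho=0$ and $\alpha=8$. The second follows from \eqref{eq:lower}, whose right-hand side is less than $-1/2$ when $|J|=1$.

Every term of $Z^0(s)-Z^\rho(s)$ has norm at most $20\rho$. Using \eqref{eq:upper} with $\alpha=8+\rho$, we obtain, for all $k,t,J$, and $\rho$,
\[
 \|Y_k^0(t;J)\|\leq20\rho|J|+\Bigl(\frac1{8+\rho}+\frac{8+\rho}4|J|+\sum_{j\geq\rho}\eta_j\Bigr)^{1/2}.
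\]
Take first $\rho$ large and then $|J|$ small. This shows that $\|Y_k^0(t;J)\|\to0$ as $|J|\to0$, uniformly in $k$, $t$, and the position of $J$. For $t,t'$ as in the statement, \eqref{eq:disagreement} gives an interval $J$ with $|J|\leq2\eta$ and
\[
 Y_k(t)-Y_k(t')=Y_k^0(t;J)-Y_k^0(t';J).
\]
The last assertion follows.
\end{proof}

\section{Consequences for the Borsuk--Ulam conjecture}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $Y_k$ as in Corollary~\ref{cor:uniform}, define
\[
 X_k(t)=(Y_k(t)\otimes1)\,u_{[k+1]}\in M_{Nd,d}\otimes H^{\otimes(k+1)}.
\]
The integrated forms of Lemma~\ref{lem:patterns}(a) and (b) give \eqref{eq:face0}, and \eqref{eq:face1} for $i<k$. If $t_k=1$, part (c) of that lemma gives
\[
 X_k(t)=\bigl(Y_{k-1}(t^{(k)})\otimes1\otimes1\bigr)u_{[k]}u_{[k+1]}=\Delta_k\bigl(X_{k-1}(t^{(k)})\bigr),
\]
which is the remaining face relation. By Corollary~\ref{cor:uniform}, the sequence $X=(X_k)_k$ is bounded and its entries satisfy \eqref{eq:equicontinuity}. Hence $X\in M_{Nd,d}(\cA(H))$. The same corollary gives $X^*X\geq\half$. Finally,
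\[
 \Delta_{k+1}\bigl(X_k(t)\bigr)=(X_k(t)\otimes1)u_{[k+2]},
\]
which is \eqref{eq:covariance}.

Let $A$ be the smallest unital C*-subalgebra of $\cA(H)$ which contains the entries of $X$ and is invariant under the maps $(\id\otimes\varphi)\delta$, for $\varphi$ in a basis of the dual space of $H$, and under the maps $h_s$, for rational $s$. These are countably many bounded linear maps, so $A$ is separable. By continuity, it is invariant under all $h_s$. Proposition~\ref{prop:algebra} shows that $A$ is contractible and that $\delta$ restricts to a coaction on $A$. As a subalgebra of $\cA(H)$, it is residually finite-dimensional. The coaction is free by Lemma~\ref{lem:criterion}, and Lemma~\ref{lem:join} gives the equivariant map $A\to A\join H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The theorem of \cite[Section 2.1]{DHN}, which rests on \cite{Passer}, states the following. If a compact quantum group $H$ has a character which is different from the counit, and some convolution power of which is the counit, then for no free coaction of $H$ on a unital C*-algebra $A$ is there an equivariant unital $*$-homomorphism $A\to A\join H$. The characters of a finite quantum group form a finite group under convolution. So (1) implies (2). Lemma~\ref{lem:join} shows that (2) implies (3), and Theorem~\ref{thm:main} shows that (3) implies (1).
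\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
The characters of $C^*(\Gamma)$ are the homomorphisms from $\Gamma$ to the circle. There is only one exactly when $\Gamma$ is perfect. Apply Theorem~\ref{thm:classification}; for the trivial group, take $A=\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Let $H_1\subset H_2\subset\cdots$ be the given subalgebras. Definition~\ref{def:algebra} gives unital inclusions $\cA(H_j)\subset\cA(H_{j+1})$, which respect the coactions and the contractions. Let $A$ be the inductive limit. The contractions extend to a contraction of $A$, and the coactions extend to a coaction $A\to A\otimes H$. By the proof of Theorem~\ref{thm:main}, the span of $(A\otimes1)\delta(A)$ contains $A\otimes H_j$ for every $j$. It is therefore dense.
\end{proof}

\begin{remark}[Where the hypothesis enters]
The absence of nontrivial characters is used only in \eqref{eq:growth}. A reduced word of length $r$ carries a cube of dimension $r$, but matrices of size at least $2^r$. This is why one value of $N$ in \eqref{eq:N} serves all words. Letters equal to the counit do not enlarge the matrices, but Lemma~\ref{lem:patterns}(d) removes their coordinates. A nontrivial character would give arbitrarily long reduced words with matrices of fixed size, and by Theorem~\ref{thm:classification} the coaction on $\cA(H)$ is then not free.
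\end{remark}

\begin{remark}[Order of the choices]
The integer $N$ is fixed first. The matrices are then chosen one reduced word at a time, in order of length, and no earlier choice is changed. The truncation level $\rho$ is chosen last, according to the accuracy wanted in \eqref{eq:equicontinuity}. This is possible because at length $r$ the finitely many pairs $(\rho,\alpha)$ with $\rho\leq r$ were all included in the grid conditions.
\end{remark}

\end{document}
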